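# Forecasting Quantum Observables: Unconditional Certificates with Optimal Error Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic norm minimization has been used to certify forecasts of quantum observables. That test is justified only when the Bohr frequencies are known to be few and well separated, and it does not bound the forecasting error. We give a convex certificate that uses one more time series, the survival probability, and returns an interval containing the true future value for every Hamiltonian, pure initial state and observable. Suppose $m$ time steps are measured and the state has $r$ Bohr frequencies, however close. For $m\ge r^2$, the width at step $N$ is at most $\mathrm{poly}(r)\,[\sqrt\eta\,T_r(\xi)+\delta\,T_{r-1}(\xi)]$. Here $\xi=2N/m-1$, $T_r$ is the Chebyshev polynomial, and $\delta,\eta$ are the errors in the observable and the survival probability. At small noise, no valid certificate improves this worst-case width by more than a factor $\mathrm{poly}(r)$. The proof also gives the sharp exponential rate for extrapolating sums of harmonics with no frequency gap.

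## I. Introduction

Noise confines quantum simulations to short times, so later values of an observable are often inferred by fitting harmonics to early data. Such a forecast is most useful where it cannot be checked directly, and it therefore needs an error bar.

Valls et al. [1] proposed to validate a fitted model with the dual problem of atomic norm minimization (ANM). Their guarantee presupposes a sparse signal with frequencies at least $4/m$ apart, which the data cannot establish. Accuracy is assessed empirically. At tolerance $0.1$, between 68% and 95% of their certified forecasts from noisy data were successful, depending on the algorithm.

Other rigorous approaches also need prior information: an energy constraint [2], a decaying memory kernel [3], or the Hamiltonian itself [4]. Positivity of Toeplitz matrices has been used to extend stationary correlation functions [5,6]. Overlaps have been used to bound expectation values [7] and to fast-forward dynamics [8], and residuals to bound Koopman forecasts [9]. Our certificate draws on these ideas. For a signal promised to have $r$ frequencies, the best gap-free extrapolation bound we know is due to Zhang [10]. It improves on Turán-type estimates [11] and on Chen and Price [12], and grows as $e^{4r\,\mathrm{arcosh}\,\xi}$.

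In this paper, we remove the promise and determine how fast a certified error must grow. Our contributions are:

- A certificate with no false positives and no spectral assumption, applicable to any forecasting algorithm (Theorem 1).
- Upper and lower bounds on its width that need no frequency separation and match up to $\mathrm{poly}(r)$ at small noise (Theorems 2 and 3). They fix the certifiable horizon up to an absolute constant.
- An error bound for the setting of [1], where only the observable is measured, with no separation condition (Theorem 5). It lowers the exponent $4r$ of [10] to the optimal $r-1$.

## II. Problem Statement

A *system* consists of a finite-dimensional Hamiltonian $H$, a unit vector $|\psi_0\rangle$ and an observable $O$ with $\|O\|\le1$. Let $|\psi_k\rangle=e^{-iH\Delta k}|\psi_0\rangle$ and $\rho_k=|\psi_k\rangle\langle\psi_k|$. The signal and the survival probability are
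$$
y_k=\mathrm{Tr}(O\rho_k),\qquad F_k=\mathrm{Tr}(\rho_0\rho_k).
$$
Measuring $F_k$ needs no ancilla and no longer evolution. For a computational basis state, it is the probability of reading out the initial bit string.

The data are estimates with
$$
|\tilde y_k-y_k|\le\delta,\qquad |\tilde F_k-F_k|\le\eta,\qquad k=0,\dots,m, \tag{1}
$$
and $\tilde F_0=1$. The errors may be systematic. For shot noise, (1) holds with high probability by Hoeffding's inequality.

Fix a target step $N>m$ and put $\xi=2N/m-1$. A certification rule maps the data to an interval. It is *sound* if the interval contains $y_N$ for every system satisfying (1).

Let $\Omega$ be the set of values $(E-E')\Delta/2\pi \bmod 1$, where $E,E'$ are energies populated by $|\psi_0\rangle$. Then $\rho_k=\sum_{f\in\Omega}e^{2\pi ifk}\rho^{(f)}$ for fixed operators $\rho^{(f)}$. We call the system *$r$-sparse* if $|\Omega|\le r$. Since $\Omega$ is symmetric and contains $0$, its size is odd unless $1/2\in\Omega$. Throughout, $C$ and $c$ denote positive absolute constants.

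Some information beyond $\tilde y$ is necessary, as the clock construction of [2] shows. Let one time step be the cyclic shift on $N+1$ levels, start in $|0\rangle$, and take $O$ diagonal. This realizes every sequence in $[-1,1]^{N+1}$. Hence no test on $\tilde y$ alone, including the ANM test, can exclude any value of $y_N$.

## III. Certification via Measured Toeplitz Matrices

### A. From the atomic norm to the survival probability

The semidefinite form of ANM searches for a Toeplitz matrix $\Theta$ with
$$
\begin{bmatrix}\Theta&y\\ y^*&t\end{bmatrix}\succeq0 .
$$
We measure a suitable matrix instead of searching for one. The resulting inequality also holds at times that were never observed.

A *pattern* is a set $S\subseteq\{0,\dots,m\}$. Define
$$
G_S=[F_{|j-l|}]_{j,l\in S},\qquad \Gamma_S=[\tilde F_{|j-l|}]_{j,l\in S}+(|S|-1)\eta I .
$$
By (1) and Gershgorin's theorem,
$$
G_S\preceq\Gamma_S\preceq G_S+2|S|\eta I. \tag{2}
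$$
For a sequence $v$, write $v_{t+S}=(v_{t+j})_{j\in S}$.

### B. Certification pipeline

**Certificate.** Take the patterns $S_d=\{0,d,\dots,\lfloor m/d\rfloor d\}$ for $d=1,\dots,m$. Further patterns may be added. Call $v\in[-1,1]^{N+1}$ *feasible* if $|v_k-\tilde y_k|\le\delta$ for $k\le m$ and
$$
\begin{bmatrix}\Gamma_S&v_{t+S}\\ v_{t+S}^{\mathsf T}&|S|\end{bmatrix}\succeq0 \tag{3}
$$
for every chosen $S$ and every $0\le t\le N-\max S$. The certified interval is
$$
I_N=[\min v_N,\ \max v_N],
$$
where $v$ ranges over feasible sequences.

**Theorem 1 (soundness).** *For every system satisfying (1), $y_N\in I_N$.*

*Proof.* For real $b$, the Hermitian operator $B=\sum_{j\in S}b_j\rho_{t+j}$ has rank at most $|S|$. By unitarity, $\mathrm{Tr}(\rho_{t+j}\rho_{t+l})=F_{|j-l|}$. Therefore
$$
(b^{\mathsf T}y_{t+S})^2\le\|B\|_1^2\le|S|\,\mathrm{Tr}B^2=|S|\,b^{\mathsf T}G_Sb\le|S|\,b^{\mathsf T}\Gamma_Sb .
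$$
By the Schur complement, this is (3) for $v=y$. So $y$ is feasible. ∎

**Certifying a forecast.** If an algorithm predicts $x_N$, its error is at most the distance from $x_N$ to the farther endpoint of $I_N$. Averaging over $N$ bounds the mean error considered in [1]. The midpoint of $I_N$ is itself a forecast.

**Computation.** Each constraint (3) confines $v_{t+S}$ to an ellipsoid. Each endpoint is thus a second-order cone program with $N+1$ variables and at most $m(N+1)$ cones for the default patterns. It needs no frequency grid, tuned threshold or knowledge of $r$.

## IV. Performance Guarantees

### A. Setup

Soundness is useful only if $I_N$ is short when the dynamics are simple. Let $W_r$ be the smallest worst-case width achievable by any sound rule, where the worst case is over data from $r$-sparse systems. Define
$$
\mathcal E_r(\xi)=\sqrt\eta\,T_r(\xi)+\delta\,T_{r-1}(\xi),\qquad T_r(\cosh\beta)=\cosh r\beta .
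$$
The remaining proofs are in the Supplemental Material.

### B. Results

**Theorem 2 (width).** *If the system is $r$-sparse and $r\le m$, then*
$$
|I_N|\le C\,r^{11}e^{r^2/m}\,\mathcal E_r(\xi).
$$

**Theorem 3 (optimality).** *Let $r$ be odd and $\delta,\eta\in[0,1]$. Then*
$$
W_r\ge\min\Big\{\frac13,\ \frac{\mathcal E_r(\max\{1,2\xi/\pi\})}{30r^2}\Big\}.
$$
*If $\delta$ and $\eta$ are below a positive threshold depending only on $r$ and $\xi$, then $W_r\ge\mathcal E_r(\xi)/(60r^2)$.*

For odd $r$, $m\ge r^2$ and small noise, we therefore have
$$
\frac{\mathcal E_r(\xi)}{60r^2}\le W_r\le Cr^{11}\,\mathcal E_r(\xi),
$$
and $I_N$ attains the upper bound. The square root of $\eta$ is unavoidable even when the observable is measured exactly.

**Forecasting horizon.** Let $r\le m$ be odd, $\delta\le\sqrt\eta\le1$ and $\epsilon<1/3$. Use $z^r\le T_r(z)\le(2z)^r$ for $z\ge1$, and absorb the prefactors into the $r$-th power. Theorem 2 then gives width at most $\epsilon$ whenever
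$$
m<N\le c\,m\,(\epsilon^2/\eta)^{1/(2r)} .
$$
By Theorem 3, no sound rule guarantees this width once $N>Cm(\epsilon^2/\eta)^{1/(2r)}$. The constants do not depend on $r$, $m$, the system size or the spacing of the frequencies.

**Separated frequencies.** Under the separation used in [1], the growth is only linear.

**Proposition 4.** *Let $m\ge2$, $L=\lfloor m/2\rfloor$ and $0<\gamma<1$. Draw $n=\lceil16r\ln(2r/\gamma)\rceil$ independent uniform times $k_l\in\{0,\dots,L\}$, and add the pattern $\{k_l\}_l\cup\{k_l+L\}_l\cup\{2L\}$. Suppose the system is $r$-sparse and its frequencies are at least $4/m$ apart modulo 1. With probability at least $1-\gamma$, for all $N>m$,*
$$
|I_N|\le C\sqrt r\,\big(\delta+n\sqrt\eta\,N/m\big).
$$

The case $r=1$ of Theorem 3 shows that the dependence $\delta+\sqrt\eta\,N/m$ is optimal. The random choice affects only the width, never soundness.

**Approximate sparsity.** Suppose the state has weight $1-w$ on a set of levels with at most $r$ Bohr frequencies. Projecting onto these levels and normalizing changes $y_k$ by at most $2\sqrt w$. It changes the return amplitude by at most $2w$, and hence $F_k$ by at most $4w$. The feasible set grows with $\delta$ and $\eta$, so Theorem 2 holds with $\delta+2\sqrt w$ and $\eta+4w$ in their place.

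**Observable data only.** Sparsity of the state is stronger than sparsity of $y$, and Theorem 2 needs the stronger notion. Indeed, the clock of Sec. II with $O=0$ has $y\equiv0$, yet its data are consistent with every $y_N$. If one accepts a promise that $y$ is sparse, as in [1], the following inequality makes both $\tilde F$ and separation unnecessary.

**Theorem 5 (sharp extrapolation rate).** *Let $g_k=\sum_{j=1}^rc_je^{2\pi if_jk}$ with arbitrary real $f_j$, and let $r\le m<N$. Then*
$$
|g_N|\le C\,r^{10}e^{r^2/m}\,T_{r-1}(\xi)\max_{0\le k\le m}|g_k| .
$$

Suppose $y$ and a candidate $x$ each have at most $r\le m/2$ frequencies. Applying the theorem to $x-y$ gives
$$
|x_N-y_N|\le Cr^{10}e^{4r^2/m}\,T_{2r-1}(\xi)\Big(\delta+\max_{k\le m}|x_k-\tilde y_k|\Big).
$$

The factor $T_{r-1}(\xi)$ in Theorem 5 cannot be lowered, because coalescing harmonics approximate $T_{r-1}(2k/m-1)$. Letting $m\to\infty$ gives, for every sum of $r$ harmonics in continuous time,
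$$
|g(\xi)|\le Cr^{10}\,T_{r-1}(\xi)\sup_{[-1,1]}|g| .
$$

Zhang [10] proved $|g(\xi)|\le Cr\,e^{4r\,\mathrm{arcosh}\,\xi}\|g\|_{L^2[-1,1]}$ and asked whether polynomials are exactly extremal. Combined with Erdélyi's inequality $\sup_{[-1,1]}|g|\le Cr\|g\|_{L^2[-1,1]}$ [13], our bound shows that they are extremal up to a factor $Cr^{11}$, uniformly in $\xi$. Exact extremality remains open. Zhang's smaller prefactor is better when $\xi$ is close to 1.

## V. Conclusions

Measuring the survival probability turns a conditional consistency test into an error bar that holds for every closed system in a pure state. For sparse dynamics, that error bar grows at the best possible rate, with no frequency separation.

The results are analytical, and we report no simulations. The factor $r^{11}$ is crude, although it enters only the analysis and not the computed interval. At a thousand shots per time step the worst-case bounds are uninformative, so practical widths remain to be studied. The lower bound concerns bounded errors, and unbiased noise may allow longer horizons. Finally, a large system whose survival probability decays and does not revive will receive a wide interval. Certifying such systems requires a promise or further measurements.

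# Supplemental Material

## Appendix A. A polynomial with prescribed zeros

Norms of polynomials refer to their coefficient vectors.

**Lemma 6.** *Let $2\le r\le M$, or $r=M=1$. Let $z_1,\dots,z_r$ lie on the unit circle, with repetitions allowed. There is a monic polynomial $p$ of degree $M$ that vanishes at every $z_j$ and satisfies*
$$
\|p\|_2\le6Me^{r^2/M},\qquad |h_k|\le CrM^2\,T_{r-1}(2k/M-1)\quad(k\ge M),
$$
*where $1/p(z)=\sum_{k\ge M}h_kz^{-k}$ for $|z|>1$.*

The proof starts from the potential associated with a single zero of order $r$ (compare [14]). We average its rotations by the $z_j$ and then discretize by equal masses, a standard device [15].

*Proof.* For $r=M=1$, take $p=z-z_1$. Assume now $r\ge2$.

**Step 1: a potential.** Put $\alpha=r/M$ and, with the principal square root,
$$
\Phi(z)=M\sqrt{1+\frac{4\alpha^2}{z+z^{-1}-2}},\qquad|z|>1 .
$$
Since $z+z^{-1}-2\notin[-4,0]$, the radicand avoids $(-\infty,0]$, so $\Phi$ is analytic. Near $z=1$ it equals $2r/(z-1)$ plus an analytic function. Hence $\Phi-r\frac{z+1}{z-1}$ extends continuously to $|z|\ge1$ and equals $M-r$ at infinity. The Schwarz integral formula gives
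$$
\Phi(z)=\int\frac{z+\zeta}{z-\zeta}\,d\nu(\zeta),
$$
where $\nu$ is a point mass $r$ at $1$ plus the density
$$
\sigma(\theta)=\frac M{2\pi}\sqrt{\Big(1-\frac{\alpha^2}{\sin^2(\theta/2)}\Big)_+},\qquad\zeta=e^{i\theta}.
$$
This density has mass $M-r$, is at most $M/2\pi$, and is supported in $|\zeta-1|\ge2\alpha$.

Let $u(z)=\int\ln|z-\zeta|\,d\nu(\zeta)$ and write $z=e^{2s+i\theta}$ with $s>0$. Then
$$
\partial_su=M+\mathrm{Re}\,\Phi,\qquad\partial_\theta u=-\tfrac12\mathrm{Im}\,\Phi ,
$$
and $u-2Ms\to0$ as $s\to\infty$. We have $\mathrm{Im}\,\Phi<0$ in the upper half-plane, and $u(\bar z)=u(z)$. It follows that $u(e^{2s})\le u(z)\le u(-e^{2s})$.

On the negative axis, $\Phi=M\sqrt{1-\alpha^2/\cosh^2s}\ge M-M\alpha^2/\cosh^2s$. Integrating from infinity gives $u(-e^{2s})\le2Ms+r^2/M$.

On the positive axis, $\Phi=\sqrt{M^2+r^2/\sinh^2s}$. Define
$$
\ell(s)=Ms+\sqrt{M^2s^2+r^2}-r\,\mathrm{arsinh}\frac r{Ms}.
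$$
Then $\ell'(s)=M+\sqrt{M^2+r^2/s^2}\ge\partial_su(e^{2s})$ and $\ell-2Ms\to0$. So $u(e^{2s})\ge\ell(s)$, and altogether
$$
\ell(s)\le u(z)\le2Ms+r^2/M\qquad(|z|=e^{2s}). \tag{A1}
$$

**Step 2: averaging and discretizing.** The average $\bar u(z)=\frac1r\sum_ju(z/z_j)$ also satisfies (A1). Its measure has a unit mass at each $z_j$ and a density $\bar\sigma\le M/2\pi$ of mass $M-r$.

Let $\Sigma(\theta)=\int_0^\theta\bar\sigma$. For $l=1,\dots,M-r$, let $\theta_l$ be the least angle with $\Sigma(\theta_l)=l-\frac12$, and put $\zeta_l=e^{i\theta_l}$. Define
$$
p(z)=\prod_{j=1}^r(z-z_j)\prod_{l=1}^{M-r}(z-\zeta_l).
$$
The function $\#\{l:\theta_l\le\theta\}-\Sigma(\theta)$ is bounded in modulus by $\frac12$ and vanishes at $0$ and $2\pi$. For $|z|=e^{2s}$, the function $\theta\mapsto\ln|z-e^{i\theta}|$ has total variation $2\ln\coth s$. Integration by parts gives $\big|\ln|p(z)|-\bar u(z)\big|\le\ln\coth s$. Thus
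$$
e^{\ell(s)}\tanh s\le|p(z)|\le e^{2Ms+r^2/M}\coth s\qquad(|z|=e^{2s}). \tag{A2}
$$
Taking $s=1/(2M)$ and using the maximum principle proves the bound on $\|p\|_2$.

**Step 3: at most $r$ zeros are close together.** Fix $\omega$ on the unit circle, and call a zero *near* if its distance from $\omega$ is less than $1/M$.

Both arcs between two distinct points $\zeta_l$ carry $\bar\sigma$-mass at least one. These points are therefore at distance at least $4/M$, and at most one is near. Each $\zeta_l$ also lies in the support of some rotated copy of $\sigma$, so $|\zeta_l-z_j|\ge2\alpha\ge2/M$ for some $j$. If $\zeta_l$ is near, that $z_j$ is not. Hence at most $r$ zeros are near, counted with multiplicity.

**Step 4: the coefficients.** We have $h_M=1$. For $k>M$, write $2k/M-1=\cosh\beta$ and choose $s=r/(M\sinh\beta)$. Substitution gives $2ks-\ell(s)=r\beta$. Cauchy's formula gives
$$
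|h_k|\le e^{2ks}\big\langle|p(e^{2s}\omega)|^{-1}\big\rangle, \tag{A3}
$$
where $\langle\cdot\rangle$ is the mean over the unit circle. Put $s_0=M^{-3/2}$.

If $s\ge s_0$, then (A2) and (A3) give $|h_k|\le(2/s_0)e^{r\beta}$.

If $s<s_0$, put $\lambda=\sinh s_0/\sinh s$. For $|\zeta|=1$ we have $|e^{2s}\omega-\zeta|^2=e^{2s}(4\sinh^2s+|\omega-\zeta|^2)$. Hence
$$
\frac{|p(e^{2s_0}\omega)|}{|p(e^{2s}\omega)|}=e^{M(s_0-s)}\prod_\zeta\phi_\zeta,\qquad
\phi_\zeta^2=\frac{4\sinh^2s_0+|\omega-\zeta|^2}{4\sinh^2s+|\omega-\zeta|^2},
$$
where the product is over the zeros of $p$ and $1\le\phi_\zeta\le\lambda$. The exponential factor is at most $e$. The zeros that are not near contribute at most $\exp(2M^3\sinh^2s_0)\le C$. By Step 3, the near zeros contribute at most $\lambda^{r-2}\max_\zeta\phi_\zeta^2$.

The Poisson kernel gives $\langle(4\sinh^2s+|\omega-\zeta|^2)^{-1}\rangle=1/(2\sinh2s)$. Bounding the maximum by a sum,
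$$
\big\langle\max_\zeta\phi_\zeta^2\big\rangle\le1+\frac{2M\sinh^2s_0}{\sinh2s}\le1+\lambda M\sinh s_0\le C\lambda .
$$
Now (A3), together with (A2) at $s_0$, yields $|h_k|\le Cs_0^{-1}\lambda^{r-1}e^{2ks-\ell(s_0)}$. Since $rs_0^2\le1$, we have $\lambda^{r-1}\le C(s_0/s)^{r-1}$. Since $\ell'(s)\ge r/s$, we have $e^{-\ell(s_0)}\le(s/s_0)^re^{-\ell(s)}$. Thus $|h_k|\le C(s/s_0^2)e^{r\beta}$.

In both cases, $|h_k|\le Cs_0^{-2}\min\{s,s_0\}\,e^{r\beta}$. Finally, $e^\beta\le1+2\sinh\beta=1+2r/(Ms)$, so $\min\{s,s_0\}\,e^\beta\le3r/M$. This gives
$$
|h_k|\le CrM^2e^{(r-1)\beta}\le2CrM^2\,T_{r-1}(\cosh\beta).\qquad∎
$$

## Appendix B. Upper bounds

Let $V$ be the span of the sequences $(e^{2\pi ifk})_k$ with $f\in\Omega$. It is shift invariant and contains $y$. For a feasible $v$, put $D=v-y$. Then $|D_k|\le2\delta$ for $k\le m$, and $|I_N|\le2\max_v|D_N|$.

**Lemma 7.** *Each window $D_{t+S}$ constrained by (3) is within Euclidean distance $\tau_S=\sqrt{2\eta}\,|S|$ of the restriction of $V$ to $t+S$.*

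*Proof.* Let $b$ be a unit vector orthogonal to that restriction. Then $\sum_{j\in S}\bar b_j\rho_j=0$, so $G_Sb=0$. Also $b^*y_{t+S}=0$. By (2) and (3),
$$
|b^*D_{t+S}|^2=|b^*v_{t+S}|^2\le|S|\,b^*\Gamma_Sb\le2\eta|S|^2.\qquad∎
$$

### B.1 Proof of Theorems 2 and 5

Put
$$
d=\max\{1,\lfloor m/r^2\rfloor\},\quad M=\lfloor m/d\rfloor,\quad K=\lfloor N/d\rfloor,\quad t_0=N-Kd .
$$
Then $r\le M<2r^2$ and $K\ge M$. Either $d=1$ or $M\ge r^2$, so $e^{r^2/M}\le e^{1+r^2/m}$.

Let $X=2K/M-1=\cosh\beta'$ and $\xi=\cosh\beta$. If $d=1$, then $X=\xi$. Otherwise $m<(M+1)d$ gives
$$
\cosh^2\frac{\beta'}2=\frac KM\le\frac Nm\Big(1+\frac1{r^2}\Big)\le\cosh^2\frac\beta2\,\cosh^2\frac1r\le\cosh^2\Big(\frac\beta2+\frac1r\Big).
$$
In either case,
$$
T_j(X)\le e^2\,T_j(\xi)\qquad(0\le j\le r). \tag{B1}
$$

Apply Lemma 6 to the points $e^{2\pi ifd}$, $f\in\Omega$, repeating a point if $|\Omega|<r$. Polynomial division gives $z^K=q(z)p(z)+\varrho(z)$, with $\deg\varrho<M$ and $q_j=h_{K-j}$ for $0\le j\le K-M$. Consequently, for any sequence $D$,
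$$
D_N=\sum_{j=0}^{K-M}q_j\sum_{l=0}^Mp_lD_{t_0+(j+l)d}+\sum_{l=0}^{M-1}\varrho_lD_{t_0+ld}. \tag{B2}
$$

Let $h=\max_{M\le k\le K}|h_k|$. Then $\|q\|_1\le Kh\le MXh$. The coefficients of $\varrho$ are the negatives of the lowest $M$ coefficients of $qp$, so $\|\varrho\|_1\le Mh\|p\|_1\le M\sqrt{M+1}\,h\|p\|_2$. Lemma 6 gives
$$
h\|p\|_2\le CrM^3e^{r^2/M}\,T_{r-1}(X).
$$
All times in the last sum of (B2) are less than $Md\le m$.

For Theorem 5, take $\Omega=\{f_j\}$ and $D=g$. The inner sums in (B2) vanish. The last sum, with (B1) and $M<2r^2$, gives the claim.

For Theorem 2, take $D=v-y$. The inner sums vanish on $V$, so Lemma 7 for $S_d$ bounds each by $\sqrt{2\eta}\,(M+1)\|p\|_2$. Hence
$$
|D_N|\le CrM^5e^{r^2/M}\,T_{r-1}(X)\,\big(X\sqrt\eta+\delta\big).
$$
Now use $X\,T_{r-1}(X)\le T_r(X)$, (B1) and $M<2r^2$. ∎

### B.2 Proof of Proposition 4

For frequencies separated by $4/m$, the Montgomery–Vaughan inequality [16] gives
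$$
\sum_{k=0}^L\Big|\sum_fc_fe^{2\pi ifk}\Big|^2\ge\Big(L+1-\frac m4\Big)\|c\|_2^2\ge\frac{L+1}2\|c\|_2^2 .
$$
So the vectors $a_l=(e^{-2\pi ifk_l})_{f\in\Omega}$ satisfy $\mathbb E\,a_la_l^*\succeq I/2$ and $\|a_l\|_2^2\le r$.

The matrix Chernoff bound [17] concerns a sum of independent positive semidefinite matrices of dimension at most $r$ and norm at most $R$. If its mean has least eigenvalue $\mu$, the sum is $\succeq\mu I/2$ except with probability $re^{-\mu/(8R)}$. Thus $\sum_la_la_l^*\succeq nI/4$ with probability at least $1-\gamma$. On this event, every $g\in V$ and every $t$ satisfy
$$
\sup_k|g_k|\le\sqrt r\,\|c\|_2\le2\sqrt r\,\max_l|g_{t+k_l}|, \tag{B3}
$$
where $c$ is the amplitude vector of $g$.

Let $S$ be the added pattern. Put $K=\lfloor N/L\rfloor$ and $t_j=N-(K-j)L$ for $0\le j\le K-2$. By Lemma 7, choose $g^{(j)}\in V$ within $\tau_S$ of $D$ on $t_j+S$.

Since $t_0+k_l\le m$, (B3) gives $\sup|g^{(0)}|\le2\sqrt r\,(2\delta+\tau_S)$. Consecutive windows share the times $t_{j+1}+k_l$, so $\sup|g^{(j+1)}-g^{(j)}|\le4\sqrt r\,\tau_S$. The last window contains $N$. Summing gives $|D_N|\le4\sqrt r\,(\delta+K\tau_S)$. Finally, $K\le3N/m$ and $|S|\le2n+1$. ∎

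## Appendix C. Proof of Theorem 3

Suppose the same data satisfy (1) for two systems, one of which is $r$-sparse. Then $W_r$ is at least the difference between their values of $y_N$. We construct such pairs. A term of $\mathcal E_r$ whose noise level is zero needs no proof.

### C.1 Two ingredients

**Chebyshev weights.** Let $0<\varphi\le\pi/(2\xi)$ and $a=1/\sin\varphi$. For $n\ge1$, define
$$
g_n(\theta)=\frac{T_n(a\cos\theta)}{T_n(a)}=\sum_{j\in\{-n,-n+2,\dots,n\}}w_je^{ij\theta}.
$$
These are the Dolph–Chebyshev weights [18]. They are symmetric and sum to one.

They are also nonnegative. With $x=\cos\theta$,
$$
xT_k'(x)=kT_k(x)+k\,\frac{\sin(k-1)\theta}{\sin\theta},
$$
so $x\partial_x$ has a nonnegative matrix in the Chebyshev basis. The same then holds for the dilation $\exp(\ln a\cdot x\partial_x)$.

Put $\xi_\varphi=\sin(\xi\varphi)/\sin\varphi$. Then
$$
\xi_\varphi\ge\max\{1,2\xi/\pi\},\qquad \xi_\varphi\to\xi\ \text{ as }\varphi\to0. \tag{C1}
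$$

**A weakly excited system.** Let $u_k=\sum_lc_l\omega_l^k$ be real, with $|\omega_l|=1$ and $0<\|c\|_1\le1$. We claim that some system has signal $u_k$ and survival probability at least $1-\|c\|_1^2$.

Take a stationary level $|*\rangle$ and levels $|l\rangle$ that acquire the phase $\omega_l$ in each step. Choose unit vectors $\chi_1,\chi_2$ in the span of the $|l\rangle$ with $\langle\chi_2|l\rangle\langle l|\chi_1\rangle=c_l/\|c\|_1$. Use the state $\cos\vartheta\,|*\rangle+\sin\vartheta\,|\chi_1\rangle$, where $\sin2\vartheta=\|c\|_1$ and $0<\vartheta\le\pi/4$. Use the observable $|*\rangle\langle\chi_2|+|\chi_2\rangle\langle*|$. The signal is $u_k$, and the return amplitude has modulus at least $\cos2\vartheta$. This proves the claim.

### C.2 The term in $\sqrt\eta$

Use the weights of $g_r$. Put $\kappa=1/T_r(a)$, and choose $\varphi$ so that $\kappa\le\sqrt\eta/(5r^2)$. Define
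$$
H|j\rangle=\frac{j\varphi}{m\Delta}|j\rangle,\qquad O|j\rangle=e^{ij(\varphi+\pi/2)}|-j\rangle ,
$$
and the states
$$
|\psi^A\rangle=\sqrt2\sum_{j\equiv1\ (\mathrm{mod}\ 4)}\sqrt{w_j}\,|j\rangle,\qquad|\psi^B\rangle=\sum_j\sqrt{w_j}\,|j\rangle .
$$
The operator $O$ is Hermitian and unitary. Since $r$ is odd, $j\mapsto-j$ exchanges the classes $1$ and $3$ modulo 4. Hence $\psi^A$ is normalized and $y^A\equiv0$. System $A$ populates at most $(r+1)/2$ equally spaced levels, so it is $r$-sparse.

Let $\theta=k\varphi/m$. The return amplitudes of $B$ and $A$ are $g_r(\theta)$ and $g_r(\theta)-i\,g_r(\pi/2-\theta)$, respectively. Also $y_k^B=g_r(\pi/2+\varphi-2\theta)$. Therefore
$$
F_k^A-F_k^B=\kappa^2\,T_r(a\sin\theta)^2,\qquad y_k^B=\kappa\,T_r\big(a\sin(2\theta-\varphi)\big).
$$
For $k\le m$, both Chebyshev arguments lie in $[-1,1]$. So $0\le F_k^A-F_k^B\le\kappa^2$ and $|y_k^B|\le\kappa$. At the target, $y_N^B=Y:=\kappa\,T_r(\xi_\varphi)$.

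We now cancel $y^B$ on the measured window, so that the bound holds even for $\delta=0$. Let
$$
u_k=\sum_{-m<l\le m}c_le^{i\pi lk/m}
$$
be the even, $2m$-periodic extension of $y^B_0,\dots,y^B_m$. Markov's inequality states that $|T_r'|\le r^2$ on $[-1,1]$. With $a\varphi\le\pi/2$, it gives $|u_{k+1}-u_k|\le\pi r^2\kappa/m$. Parseval's identity and $|e^{i\pi l/m}-1|\ge2|l|/m$ then give $\sum_ll^2|c_l|^2\le(\pi r^2\kappa/2)^2$. By Cauchy–Schwarz,
$$
\|c\|_1\le\kappa+\frac{\pi^2}{2\sqrt3}r^2\kappa\le4r^2\kappa<1 .
$$

Tensor $B$ with the weakly excited system for $u$, whose observable we call $O'$. Measure $(O\otimes I-I\otimes O')/2$. For $k\le m$ the signal is zero, and the survival probability differs from $F_k^A$ by at most $\kappa^2+16r^4\kappa^2\le\eta$. At step $N$ the signal is at least $(Y-\kappa)/2$. The exact data of $A$ fit both systems, so $W_r\ge(Y-\kappa)/2$.

Next, let $u_k$ equal $\kappa$ for $k\equiv N\pmod{N+1}$ and zero otherwise. Its Fourier coefficients have $\|c\|_1=\kappa$. Comparing its weakly excited system with a stationary system with $O=0$ gives $W_r\ge\kappa$. The two bounds together give $W_r\ge Y/3$.

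Take the largest permitted $\varphi$. Either $\varphi=\pi/(2\xi)$ and $Y=1$, or $\kappa=\sqrt\eta/(5r^2)$. Thus
$$
W_r\ge\min\Big\{\frac13,\ \frac{\sqrt\eta\,T_r(\xi_\varphi)}{15r^2}\Big\}. \tag{C2}
$$

### C.3 The term in $\delta$

For $r=1$, a stationary state with $O=\pm\delta I$ gives $W_1\ge2\delta$.

For $r=2n+1\ge3$, use the weights of $g_n$, the state $\sum_j\sqrt{w_j}\,|j\rangle$ and the energies $2j\varphi/(m\Delta)$. There are $n+1$ equally spaced levels, so the system is $r$-sparse. Let $P$ be the projector onto $\sum_j\sqrt{w_j}\,e^{-ij(\varphi+\pi/2)}|j\rangle$. The observables $\pm P$ give
$$
y_k=\pm\,\frac{T_n\big(a\sin((2k/m-1)\varphi)\big)^2}{T_n(a)^2}.
$$
If $T_n(a)^{-2}\le\delta$, both signs fit the data $\tilde y=0$, $\tilde F=F$. Take the largest such $\varphi\le\pi/(2\xi)$. Since $2T_n^2\ge T_{2n}$,
$$
W_r\ge\min\{2,\ \delta\,T_{r-1}(\xi_\varphi)\}. \tag{C3}
$$

Averaging (C2) and (C3) and applying the inequality in (C1) proves the first assertion of Theorem 3. As $\delta,\eta\to0$, both chosen angles tend to zero. Below a threshold depending only on $r$ and $\xi$, each Chebyshev factor is therefore at least half its value at $\xi$, and the constant terms in the minima are inactive. This proves the second assertion. ∎
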